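\documentclass[prl,nofootinbib,onecolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Dynamics of macroscopic loop formation in circular DNA denaturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  When the linking number of a DNA molecule is fixed and torsional
  stress is stored as overtwist, the Poland-Scheraga model has a
  macroscopic denatured loop above $T_c$. This is an equilibrium
  result, and it was left open whether the loop is dynamically
  accessible. We prove here that it is, under the dynamics which opens
  and closes single base pairs. For a ring of $L$ base pairs, any loop
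  exponent $c>2$ and any $T>T_c$, the relaxation time is bounded above
  and below by constant multiples of $L^2$. The loop reaches its
  equilibrium size from every initial configuration within a time of
  order $L^2\log^2L$, while from some configurations a time of order
  $L^2$ passes before any loop occupies a given fraction of the
  ring. The dynamical exponent of the condensed phase is thus $z=2$,
  independently of $c$.
\end{abstract}

\maketitle

On heating, the two strands of DNA come apart through the growth of
denatured loops. In the Poland-Scheraga (PS) model~\cite{PS} the
molecule is a sequence of bound segments and loops, and the nature of
melting is decided by the exponent $c$ in the entropic weight of a
loop. Excluded volume raises $c$ slightly above 2, so that a chain with
free ends melts through a first-order transition~\cite{KMP}.

A circular molecule cannot change its linking number (LK). The turns
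removed from the loops have to be stored in the duplex, as
overtwist~\cite{RB} or as supercoils~\cite{KOM,BKM11}, and the
transition becomes continuous. Kabak\c{c}{\i}o\u{g}lu, Bar and
Mukamel~\cite{KBM} showed that the high-temperature phase of the
overtwist model contains a macroscopic loop, as it does in the supercoil
model, and calculated its size. The two mechanisms were combined in
Ref.~\cite{BKM12}. Giacomin and Havret~\cite{GH} gave a rigorous
treatment of a class of such models, proving that there is exactly one
macroscopic loop. They also showed that a random sequence destroys it,
a result sharpened in Ref.~\cite{GZ}.

All these results concern equilibrium. Ref.~\cite{KBM} ends by asking
whether the condensate can be reached dynamically, given that the loops
which merge into it are separated by strained duplex. The dynamics of
PS loops has been studied by scaling arguments and
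simulations~\cite{BKaM,KLS,BL}, and relaxation times have been bounded
rigorously for a directed polymer without a global
constraint~\cite{CMT}. For circular DNA, Fosado, Michieletto and
Marenduzzo~\cite{FMM} observed bubbles growing as $t^{1/2}$ in Brownian
dynamics and in a mean-field theory, and attributed this to the
diffusion of supercoiling. To our knowledge, the relaxation time of the
constrained PS model has not been determined. The statics does not
settle it. The zero-range process has a steady state of a very similar
form, and its condensate moves on a time scale whose exponent grows with
the analogue of $c$~\cite{GL,AGL}.

We prove below that the macroscopic loop forms from every initial state,
and that the relaxation time is of order $L^2$ for every $c>2$. The
reason is that two neighboring loops can exchange places, at no cost in
weight, by opening one base pair and closing another. Large loops can
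therefore diffuse through the duplex until they meet. We first state the
results, then derive the upper bounds, and finally the lower bounds.

Following Refs.~\cite{RB,KBM}, consider a ring of $L$ base pairs. Let
$\tau$ be the set of bound pairs and $n=|\tau|\ge1$ their number. The
energy is
\begin{equation}
{\cal H}=\kappa\,\frac{(L-n)^2}{n}+\epsilon_b n ,
\label{eq:H}
\end{equation}
with $\kappa>0$ and $\epsilon_b<0$, and a loop of length $l$ carries the
entropic weight $As^l/l^c$ with $c>2$. We call the $n$ distances between
consecutive bound pairs {\it gaps}, so that a gap $g\ge2$ is a loop of
length $g-1$. The largest gap is denoted by $M$. With $\zeta_c$ the
Riemann zeta function, define the probability distribution
\[
K(1)=\frac{1}{1+A\zeta_c},\qquad
K(g)=\frac{A(g-1)^{-c}}{1+A\zeta_c}\quad(g\ge2),
\]
whose mean is $\bar g=1+A\zeta_{c-1}/(1+A\zeta_c)$. Collecting the
factors which depend on $n$ alone, the equilibrium distribution becomes
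\begin{equation}
\pi(\tau)=\frac{W(n)}{Z}\prod_{i=1}^nK(g_i),\qquad
W(n)=e^{-V(n)},\qquad V(n)=\alpha\,\frac{(n-\rho L)^2}{n}.
\label{eq:pi}
\end{equation}
Here $\rho^{-2}=1+(k_BT\Delta+\epsilon_b)/\kappa$ and
$\alpha=\kappa/(k_BT\rho^2)$, and we assume
$\Delta=\log[s/(1+A\zeta_c)]>0$ so that the chain melts. The phase
$T>T_c$ is the one in which $\rho\bar g<1$. The fraction of the ring in
the macroscopic loop is then~\cite{KBM,GH}\footnote{In the arXiv version
of Ref.~\cite{KBM}, $B$ is printed with $T_c$ in place of the melting
temperature $-\epsilon_b/(k_B\Delta)$ of the unconstrained chain.}
\begin{equation}
m_0=1-\rho\bar g=1-\frac{1}{\sqrt{1+B(T-T_c)}},\qquad
B=\frac{k_B\Delta}{\kappa\bar g^2}.
\label{eq:m0}
\end{equation}

We let the ring evolve by heat-bath dynamics. Each base pair opens or
closes at the rate $\pi(\tau')/[\pi(\tau)+\pi(\tau')]$, where $\tau'$ is
the configuration after the flip and $\pi(\emptyset)=0$. Writing
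$\langle\cdot\rangle$ for the equilibrium average, the relaxation time,
or inverse spectral gap, is
\begin{equation}
t_{\rm rel}=\sup_f\frac{\langle f^2\rangle-\langle f\rangle^2}{\cE(f)},
\qquad
\cE(f)=\sum_\tau\sum_{y\in\tau}
\frac{\pi(\tau)\pi(\tau\setminus y)}{\pi(\tau)+\pi(\tau\setminus y)}
\,[f(\tau\setminus y)-f(\tau)]^2 .
\label{eq:dirichlet}
\end{equation}
Our results are the following. Fix the parameters of the model, with
$c>2$ and $T>T_c$. There is a constant $C$ such that, for all large $L$,
\begin{equation}
C^{-1}L^2\le t_{\rm rel}\le CL^2 .
\label{eq:main1}
\end{equation}
For every initial configuration, the distribution $\pi_t$ at time $t$
satisfies
\begin{equation}
\|\pi_t-\pi\|_{\rm TV}\le 1/L\qquad\mbox{for all }t\ge CL^2\log^2L ,
\label{eq:main2}
\end{equation}
where the norm is the total variation distance. At any such time, with
probability tending to one, the ring therefore has one loop of length
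$[m_0+o(1)]L$ and all other loops are $o(L)$. Finally, for each
$0<\varepsilon<m_0$ there is a constant $C_\varepsilon$ and, for all
large $L$, an initial configuration from which
\begin{equation}
{\rm Prob}\,(M<\varepsilon L\mbox{ throughout }[0,t])\ge
e^{-C_\varepsilon t/L^2}\qquad\mbox{for all }t\ge0 .
\label{eq:main3}
\end{equation}
Thus $L^2$ is the time scale for forming the loop, and not only for its
drift around the ring.

We begin with some notation. Below, $a\lesssim b$ means $a\le Cb$ with a
constant which does not depend on $L$, on the configuration or on the
test function, and $a\asymp b$ means that this holds in both
directions. All we use about $K$ is
\begin{equation}
K(g)\asymp g^{-c},\qquad |\log K(g+1)-\log K(g)|\lesssim 1/g .
\label{eq:K}
\end{equation}
In particular $\sum_{a=1}^{g-1}K(a)K(g-a)\lesssim K(g)$. We fix
$0<\eta<\min(1,c-2)$, so that $\sum_gg^{1+\eta}K(g)<\infty$, and we fix
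$p\ge4$ so large that $g^{p-1-\eta}K(g)$ is nondecreasing. For $W$ we
have
\begin{equation}
h_n\equiv\log\frac{W(n+1)}{W(n)}=\alpha\Big[\frac{\rho^2L^2}{n(n+1)}-1\Big],
\qquad h_n-h_{n+1}\gtrsim\frac1L .
\label{eq:h}
\end{equation}
Let $w_n=\min[W(n-1),W(n)]$ for $2\le n\le L$, with $w_1=w_{L+1}=0$, and
set
\[
d_n=w_n/W(n),\qquad b_n=w_{n+1}/W(n),\qquad r_n=(L/n)^2 .
\]
Eq.~(\ref{eq:h}) gives $e^{-\alpha}\le b_n\le1$ for $n<L$, and
$d_n\gtrsim1$ for $n\ge\rho L/2$. It also gives
$r_nd_n\le r_ne^{\alpha-\alpha\rho^2r_n}\lesssim1$ for all $n$. Since
$K(a)K(b)\lesssim K(a+b)$,
\begin{equation}
\cE(f)\gtrsim\Big\langle d_n\sum_{y\in\tau}
[f(\tau\setminus y)-f(\tau)]^2\Big\rangle .
\label{eq:Elower}
\end{equation}

As is usual for condensation problems~\cite{AL,GH}, the remaining gaps
become nearly independent once the condensate is set aside. Let us
therefore {\it mark} one gap and describe the ring by the list
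$\xi=(x;g_1,\dots,g_{n-1})$. Here $x$ is the bound pair at which the
marked gap ends, and the $g_j$ are the gaps which follow it. The marked
gap has length $G=L-\sum_jg_j$. Let $P$ be the law under which $x$ is
uniform, $n\in\{1,\dots,L\}$ has probability $W(n)/Z_W$, and the $g_j$
are independent with distribution $K$. Its expectation is denoted by
$\E$, and $Z_W=\sum_nW(n)\le L$. The lists with $G\ge1$ correspond one
to one to marked configurations, and
\begin{equation}
\pi(\tau(\xi))=P(\xi)\,K(G)/Z_0,\qquad Z_0=Z/(LZ_W).
\label{eq:lift}
\end{equation}
We choose the mark with probability $\theta=G^p/S$, where $S\ge L$ is
the sum of the $p$-th powers of all $n$ gaps. Then
\begin{equation}
\langle f\rangle=\E[u^2f],\qquad
u(\xi)^2=\frac{K(G)\,G^p}{Z_0\,S}\ \ (G\ge1),\qquad u(\xi)=0\ \ (G\le0),
\label{eq:u}
\end{equation}
where $f(\xi)$ stands for $f(\tau(\xi))$, and for $0$ if $G\le0$.

We need a quantitative form of the equilibrium picture. Under $P$,
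deviations of $n/L$ from $\rho$ are exponentially unlikely. By the law
of large numbers, $G/L\to m_0$, $\max_jg_j/L\to0$ and $\theta\to1$ in
probability. Taking $f=1$ in Eq.~(\ref{eq:u}) then gives
$L^{-c}\lesssim Z_0\le1$, so that $\pi(\tau(\xi))\lesssim L^cP(\xi)$. In
particular, $\pi(n<\rho L/2)$ is exponentially small. Call a gap {\it
big} if its length is at least $\delta L$. For any $\varepsilon_1,a>0$
and every sufficiently small fixed $\delta$,
\begin{equation}
\pi\big(\mbox{the big gaps add up to less than }(m_0-\varepsilon_1)L\big)
\lesssim L^{-a}.
\label{eq:big}
\end{equation}
This follows from a truncated exponential bound of the Fuk-Nagaev
type~\cite{Nagaev}. Mark any gap and take $\delta\le\varepsilon_1/4$.
Apart from an exponentially unlikely event,
$n\bar g\le(1-m_0+\varepsilon_1/2)L$. The event in Eq.~(\ref{eq:big})
then requires
$\sum_{j<n}g_j\one_{g_j<\delta L}\ge n\bar g+\varepsilon_1L/4$. Set
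$\mu=\eta\log L/(2\delta L)$. The inequality
$e^z\le1+z+z^{1+\eta}e^z$ for $z\ge0$ yields
\[
\E\exp(\mu g\one_{g<\delta L})\le1+\mu\bar g+C\mu^{1+\eta}L^{\eta/2}
=1+\mu\bar g+o(1/L).
\]
The required deviation thus has $P$-probability
$\lesssim L^{-\eta\varepsilon_1/(8\delta)}$, which proves
Eq.~(\ref{eq:big}).

A big gap is therefore present with probability tending to one. Marking
it in Eq.~(\ref{eq:lift}) bounds this probability by $CL^{-c}/Z_0$. Hence
$Z_0\asymp L^{-c}$, and
\begin{equation}
\pi(\tau(\xi))\asymp P(\xi)\qquad\mbox{whenever }G\ge\delta L .
\label{eq:equiv}
\end{equation}
Together with the law of large numbers under $P$, this recovers the
known result that there is a single macroscopic loop, of size given by
Eq.~(\ref{eq:m0}).

We now turn to the upper bounds, which are obtained by comparison with
two nonlocal moves. The move $D_j$ deletes $g_j$ from the list, so that
its length is added to the marked gap. The move $U_k$ carries the marked
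gap past the next $k$ gaps,
\[
U_k\xi=(x+g_1+\dots+g_k;\ g_{k+1},\dots,g_{n-1},g_1,\dots,g_k).
\]
For a function $F$ of the list, define
\begin{equation}
\cD(F)=\E\Big[r_nd_n\sum_{j=1}^{n-1}[F(D_j\xi)-F(\xi)]^2\Big]
+\E\Big[\frac{\one_{n\ge\rho L/2}}{n}\sum_{k=0}^{n-1}[F(U_k\xi)-F(\xi)]^2\Big].
\label{eq:D}
\end{equation}
For a function $f$ of the configuration, let $\cM(f)$ be the same
expression with $F=f$ and with a factor $u(\xi)^2$ inserted in both
expectations. The argument has four steps. We show that the true
dynamics imitates these moves at a cost $L^2$, and that the moves relax
$P$ quickly. We then bound the error made in passing from $P$ to $\pi$,
and finally show that the moves themselves control this error.

The first step is the inequality
\begin{equation}
\cM(f)\lesssim L^2\,\cE(f),
\label{eq:step1}
\end{equation}
which we prove by the method of paths~\cite{DSC93}. Two adjacent gaps
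$(a,b)$ are turned into $(b,a)$ by opening the pair between them and
closing one pair in the resulting loop. The configurations before and
after this exchange have the same weight. To perform $D_j$, exchange
$g_j$ in turn with $g_{j+1},\dots,g_{n-1}$ and then open the pair which
separates it from the marked gap. To perform $U_k$, exchange the marked
gap in turn with $g_1,\dots,g_k$. Each path has at most $2n$ flips, and
each flip connects some $\tau'$ to $\tau'\setminus y$, with $|\tau'|=n$
and $\pi(\tau')=\pi(\tau(\xi))$. By the Cauchy-Schwarz inequality, the
squared change of $f$ along a path is at most $2n$ times the sum of the
squared changes over its flips.

It remains to count the uses of a given flip $(\tau',y)$. The travelling
gap is one of the two next to $y$, and the number of exchanges it has
already made takes at most $n$ values. For $D_j$, these data and the
choice of the marked gap determine the path, and the weights $\theta$ of
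the possible marks add up to at most one. For $U_k$, the travelling gap
is the marked one, and the $n$ values of $k$ are compensated by the
factor $1/n$ in Eq.~(\ref{eq:D}). The coefficient of
$\pi(\tau')[f(\tau'\setminus y)-f(\tau')]^2$ is thus at most
$4n^2(r_nd_n+\one_{n\ge\rho L/2})\lesssim L^2d_n$, and
Eq.~(\ref{eq:Elower}) gives Eq.~(\ref{eq:step1}).

The second step concerns $P$ alone. For any law, write
$\Ent(F^2)=\E[F^2\log(F^2/\E F^2)]$. We claim that, if $F$ vanishes for
$G\le0$,
\begin{equation}
\Var_PF\lesssim\cD(F),\qquad
\Ent_P(F^2)\lesssim\log L\,\big[\cD(F)+\E F^2\big].
\label{eq:step2}
\end{equation}
By conditioning, each left-hand side is a sum of three parts. They come
from the gaps at fixed $(x,n)$, from $n$ at fixed $x$, and from $x$.

For the gaps, let
\[
\Gamma_n=\E\Big[\sum_{j<n}[F(D_j\xi)-F(\xi)]^2\,\Big|\,n\Big],\qquad
\Gamma_n'=\E\Big[\sum_{j<n}\Var_{g_j}F\,\Big|\,n\Big].
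\]
The first term of $\cD(F)$ is $Z_W^{-1}\sum_nr_nw_n\Gamma_n$. Since
$F(D_j\xi)$ does not depend on $g_j$, we have $\Gamma_n'\le\Gamma_n$. One
can also resample $g_j$ by inserting its replacement next to it and then
deleting the original, which gives $\Gamma_n'\le2\Gamma_{n+1}$ for
$n<L$. Moreover $W(n)\lesssim\max(w_n,w_{n+1})$, because $W$ is unimodal
and $h_n=O(1/L)$ at its mode $n_0=\rho L+O(1)$. Hence
$\E\Gamma_n'\lesssim\cD(F)$. The variance is subadditive over
independent variables, so this bounds its first part. The entropy is
also subadditive. For a single variable we use Rothaus'
inequality~\cite{Rothaus},
\begin{equation}
\Ent(F^2)\le\Ent\big((F-\E F)^2\big)+2\,\Var F .
\label{eq:rothaus}
\end{equation}
It implies $\Ent(F^2)\le[2+\log(1/q)]\Var F$ for a law whose atoms all
have mass at least $q$. Our $F$ depends on $g_j$ only through
$\min(g_j,L)$, for which $q\gtrsim L^{-c}$. The first part of the
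entropy is therefore $\lesssim\cD(F)\log L$.

For the number of bound pairs, let $\psi(n)$ be $\E[F|x,n]$ in the case
of the variance and $(\E[F^2|x,n])^{1/2}$ in the case of the entropy. In
both cases $[\psi(n)-\psi(n-1)]^2$ is at most the conditional mean of
$[F(D_j\xi)-F(\xi)]^2$, for each $j<n$. Consequently the average over
$x$ of
\[
\cB(\psi)=\frac{1}{Z_W}\sum_{n=2}^L\frac{L^2}{n}\,w_n\,[\psi(n)-\psi(n-1)]^2
\]
is at most $2\cD(F)$. We use the discrete Hardy
inequality~\cite{Miclo}: for positive $a_i,e_i$ and $\phi_0=0$,
\[
\sum_{i\ge1}a_i\phi_i^2\le4\,\sup_{k\ge1}\Big(\sum_{i\ge k}a_i\sum_{i\le k}\frac1{e_i}\Big)
\sum_{i\ge1}e_i(\phi_i-\phi_{i-1})^2 .
\]
Apply it on each side of $n_0$, with $i$ the distance from $n_0$, with
$a=(1+V)W$, and with $e$ the weights $L^2w_n/n$ of the edges. Let $n$ be
at distance $k\ge1$ from $n_0$ and put $\ell=\min(\sqrt L,L/k)$. By
Eq.~(\ref{eq:h}), moving $j$ steps away from $n_0$ raises $V$ by
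$\gtrsim j(k+j)/L$, and moving $j\le k$ steps towards $n_0$ lowers it by
$\gtrsim j(k-1)/L$. Therefore
\[
\sum_{i\ge k}a_i\lesssim[1+V(n)]\,W(n)\,\ell,\qquad
\sum_{i\le k}\frac{1}{e_i}\lesssim\frac{\ell}{L\,W(n)} .
\]
For $n\ge n_0/2$ the product is bounded, since
$V(n)\lesssim1+k^2/L$. For $n<n_0/2$ we have $\ell\lesssim1$ and
$V(n)\lesssim L^2/n$. The terms of the second sum then decay
geometrically from its outer end, so that it is
$\lesssim n/[L^2W(n)]$, and the product is again bounded. We conclude
that, averaging over $n$,
\begin{equation}
\E\big[(1+V(n))\,(\psi(n)-\psi(n_0))^2\big]\lesssim\cB(\psi).
\label{eq:hardy1d}
\end{equation}
This bounds $\Var\,\psi$. It also gives
$\psi(n_0)^2\lesssim\E\psi^2+\cB(\psi)$. Since
$\psi(n)^2/\E\psi^2\le Z_We^{V(n)}$ and $\E V(n)\lesssim1$, we obtain
\[
\Ent(\psi^2)\le\E[(\log L+V)\psi^2]\lesssim\cB(\psi)+\log L\;\E\psi^2 .
\]

The position $x$ takes $L$ equally likely values, so its part of the
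entropy is at most $\log L\;\E F^2$. For the variance, let
$\bar F(x)=\E[F|x]$. The two parts already treated give
$\E(F-\bar F)^2\lesssim\cD(F)$. Since $U_k$ preserves $P$ at fixed $n$,
the second term of Eq.~(\ref{eq:D}) then yields
\[
\E\Big[\frac{\one_{n\ge\rho L/2}}{n}\sum_{k=0}^{n-1}
[\bar F(x+g_1+\dots+g_k)-\bar F(x)]^2\Big]\lesssim\cD(F).
\]
The probability that a given integer $z\ge0$ is a partial sum of the
$g_j$ is bounded below uniformly in $z$, by the renewal theorem and
$K(1)>0$. Each displacement $0\le z\le\rho L/3$ thus has weight
$\gtrsim1/L$ on the left. Every displacement on the ring is a sum of
$\lceil4/\rho\rceil$ nearly equal ones of this kind, and each of the
latter is used a bounded number of times. It follows that
$\Var\,\bar F=(2L)^{-1}\sum_{z=0}^{L-1}\E[\bar F(x+z)-\bar F(x)]^2\lesssim\cD(F)$,
which completes the proof of Eq.~(\ref{eq:step2}).

In the third step we take $F=uf$ and show that
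\begin{equation}
\cD(uf)\lesssim\cM(f)+\langle\Psi f^2\rangle,\qquad
\Psi(\tau)=\frac{L^2}{n}\sum_{i=1}^n\frac{g_i^{\,p}}{S}\;g_i^{-1-\eta},
\label{eq:step3}
\end{equation}
where the sum runs over all gaps of $\tau$. The move $U_k$ does not
change $u$, so its terms in $\cD(uf)$ and $\cM(f)$ coincide. For $D_j$
we write
\[
F(D_j\xi)-F(\xi)=u(\xi)[f(D_j\xi)-f(\xi)]+f(D_j\xi)[u(D_j\xi)-u(\xi)].
\]
The first term on the right produces $\cM(f)$. In the second we change
variables from $\xi$ to $D_j\xi$, and rename the latter $\xi$. Let
$\xi^g$ denote $\xi$ with a gap $g$ inserted at any of its $n$ possible
positions. Then $d_{n+1}P(\xi^g)=b_nK(g)P(\xi)$, and the second term
contributes at most
\begin{equation}
2\,\E\Big[u^2f^2\;r_{n+1}b_n\,n\sum_gK(g)\Big(1-\frac{u(\xi^g)}{u(\xi)}\Big)^2\Big].
\label{eq:error}
\end{equation}
For $g<G$, the insertion replaces $G^p$ by $(G-g)^p+g^p$ in $S$. Thus
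$S(\xi^g)\ge2^{1-p}S(\xi)$ and $0\le S(\xi)-S(\xi^g)\le pG^{p-1}g$, which
give
\begin{equation}
1\le S(\xi)/S(\xi^g)\le1+C\theta g/G .
\label{eq:S}
\end{equation}
By Eq.~(\ref{eq:K}) and the choice of $p$, the factor $K(G)G^p$ in $u^2$
is multiplied by a number between $1-Cg/G$ and $1$. For $g\ge G$ we have
$u(\xi^g)=0$. In all cases $|1-u(\xi^g)/u(\xi)|\lesssim\min(1,g/G)$. The
sum over $g$ in Eq.~(\ref{eq:error}) is therefore
$\lesssim G^{-1-\eta}$, and Eq.~(\ref{eq:step3}) follows.

When a macroscopic loop is present, $\Psi$ is small. It is large on
configurations made of small loops only, which are precisely the ones
that could trap the dynamics. The fourth and main step shows that they
do not:
\begin{equation}
\langle\Psi f^2\rangle\lesssim\cM(f)+L^{-\eta}\langle f^2\rangle .
\label{eq:step4}
\end{equation}
The idea is that the unmarked gaps offer a length $L-G$ to the marked
one, while insertions take back only about $n\bar g$. The marked gap
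therefore grows as long as $G<m_0L$. We turn this drift into an
inequality in the spirit of the Lyapunov function method~\cite{BBCG},
with an extra term which pushes $n$ towards $\rho L$. Let
\[
\rho_1=\rho+\frac{m_0}{4\bar g},\qquad\rho_2=\rho+\frac{m_0}{2\bar g}<1 .
\]
By Eq.~(\ref{eq:h}) there is a constant $\delta_1>0$ such that $d_n=1$
and $b_n\le1-\delta_1$ for $n+1>\rho_1L$. Define $\chi_n=-m_0/4$ for
$n\le\rho_1L$ and $\chi_n=\bar g/\delta_1$ for $n\ge\rho_2L$, with
linear interpolation in between. We estimate from both sides the
quantity
\begin{equation}
J=\E\Big[u^2\,r_nd_n\sum_{j<n}z_j\,\big[f(\xi)^2-f(D_j\xi)^2\big]\Big],
\qquad z_j=\frac{g_j-\bar g+\chi_n}{G^{1+\eta}} .
\label{eq:J}
\end{equation}

For the upper estimate, put $\nabla_j=f(\xi)-f(D_j\xi)$. Since
$z_j\ge-C$, for any $\delta_2>0$ we have
\[
z_j[f(\xi)^2-f(D_j\xi)^2]=2z_jf(\xi)\nabla_j-z_j\nabla_j^2
\le\delta_2z_j^2f(\xi)^2+(C+1/\delta_2)\nabla_j^2 .
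\]
Also $z_j^2\lesssim g_j^2G^{-2-\eta}$. Chebyshev's sum inequality, for
the weights $g_i/L$ and the increasing functions $g$ and $g^{p-3-\eta}$,
gives
\[
\Big(\sum_{i=1}^ng_i^2\Big)\Big(\sum_{i=1}^ng_i^{p-2-\eta}\Big)\le
L\sum_{i=1}^ng_i^{p-1-\eta}.
\]
Summing over the mark and using $r_nd_n\lesssim1$ and $L\le L^2/n$, we
find
\begin{equation}
J\le C\delta_2\langle\Psi f^2\rangle+(C+1/\delta_2)\,\cM(f).
\label{eq:Jupper}
\end{equation}

For the lower estimate, we change variables in the term with
$f(D_j\xi)^2$ as in Eq.~(\ref{eq:error}). The result is
$J=\E[u^2f^2G^{-1-\eta}Q]$, where
\begin{equation}
Q=r_nd_n\big[L-G-(n-1)(\bar g-\chi_n)\big]
-r_{n+1}b_n\,n\sum_{g<G}K(g)(g-\bar g+\chi_{n+1})\,v(g)\,\frac{S(\xi)}{S(\xi^g)}
\label{eq:Q}
\end{equation}
and
\[
v(g)=\frac{K(G-g)(G-g)^{p-1-\eta}}{K(G)\,G^{p-1-\eta}}\quad(g<G),\qquad
v(g)=0\quad(g\ge G).
\]
By Eq.~(\ref{eq:S}), dropping the ratio $S(\xi)/S(\xi^g)$ changes the
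sum over $g$ by $O(\theta G^{-\eta})$. This is $O(L^{-\eta/p})$
uniformly, because $\theta\le\min(1,G^p/L)$. Since $v$ is nonincreasing,
$\sum_gK(g)(g-\bar g)v(g)\le0$. The sum in Eq.~(\ref{eq:Q}) is therefore
at most $\chi_{n+1}\bar v+o(1)$, where $\bar v=\sum_gK(g)v(g)$ lies in
$[0,1]$. For $G\ge2$ we have $\bar v\ge K(1)v(1)\gtrsim1$.

Suppose first that $n+1>\rho_1L$. With $\chi_n^+=\max(\chi_n,0)$ and
$\chi_{n+1}-\chi_n=O(1/L)$, we get
\[
Q/r_n\ge L-G-n\bar g-m_0L/4+\delta_1n\chi_n^+-o(L)\ge m_0L/5-G .
\]
The last inequality uses $n\bar g\le(1-m_0/2)L$ for $n\le\rho_2L$, and
$\delta_1\chi_n^+=\bar g$ for larger $n$. If instead $n+1\le\rho_1L$,
then $\chi_n=\chi_{n+1}=-m_0/4$ and $n\bar g\le(1-3m_0/4)L$, so that
\[
Q\ge r_nd_n\,(m_0L/5-G)+\frac{L^2}{n}\big[C^{-1}\one_{G\ge2}-o(1)\big].
\]
In both cases we use $r_nd_n\lesssim1$ and
\[
G^{-1-\eta}(m_0L/5-G)\ge(m_0/10)\,L\,G^{-1-\eta}-CL^{-\eta}.
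\]
In the first case $r_nL\gtrsim L^2/n$, and summing over the mark with
the weights $\theta$ gives at least $C^{-1}\Psi-CL^{-\eta}$. In the
second case the gaps with $g_i\ge2$ contribute at least
$L-n\ge(1-\rho_1)L$ to $\sum_ig_i^{p-1-\eta}$, while the others
contribute at most $L$. The marks with $G\ge2$ thus carry a fixed
fraction of $\Psi$, and the same bound results. Hence
\begin{equation}
J\ge C^{-1}\langle\Psi f^2\rangle-CL^{-\eta}\langle f^2\rangle .
\label{eq:Jlower}
\end{equation}
Comparing with Eq.~(\ref{eq:Jupper}) for a small fixed $\delta_2$ proves
Eq.~(\ref{eq:step4}).

We can now collect the four steps.
Eqs.~(\ref{eq:step1}), (\ref{eq:step3}) and (\ref{eq:step4}) give
\begin{equation}
\cD(uf)\lesssim L^2\cE(f)+L^{-\eta}\langle f^2\rangle .
\label{eq:combined}
\end{equation}
Subtract a constant from $f$ so that $\E[uf]=0$. Then
$\langle f^2\rangle=\Var_P(uf)\lesssim\cD(uf)$ by Eq.~(\ref{eq:step2}).
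For large $L$ the last term of Eq.~(\ref{eq:combined}) can be moved to
the left, leaving $\langle f^2\rangle\lesssim L^2\cE(f)$. This is the
upper bound in Eq.~(\ref{eq:main1}).

For the entropy, Eq.~(\ref{eq:u}) gives, for any $f$,
\[
\Ent_\pi(f^2)=\Ent_P(u^2f^2)-\E[u^2f^2\log u^2],
\]
and $u^2\ge K(1)L^{-p}$ wherever $u\ne0$. Eqs.~(\ref{eq:step2}) and
(\ref{eq:combined}) then yield
$\Ent_\pi(f^2)\lesssim\log L\,[L^2\cE(f)+\langle f^2\rangle]$. Applying
this to $f-\langle f\rangle$, and using Eq.~(\ref{eq:rothaus}) and the
bound on $t_{\rm rel}$, we arrive at the logarithmic Sobolev inequality
\begin{equation}
\Ent_\pi(f^2)\lesssim L^2\log L\;\cE(f).
\label{eq:lsi}
\end{equation}
It implies that the relative entropy of $\pi_t$ with respect to $\pi$
decays at least as fast as $\exp[-t/(CL^2\log L)]$~\cite{DSC96}. The
initial value is at most $\max_\tau\log[1/\pi(\tau)]\lesssim L^2$,
because $V\lesssim L^2$, $\prod_iK(g_i)\ge e^{-CL}$ and $Z\le L^2$. The
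squared total variation distance is at most half the relative entropy
(Pinsker's inequality), and Eq.~(\ref{eq:main2}) follows.

The lower bounds require a slow observable. The obvious candidate is the
position of an end of the macroscopic loop. It fails for $c\le3$, a range
which includes the physical value of $c$, because the end jumps whenever
it absorbs a small loop and the mean square of these jumps diverges. We
replace it by an observable whose jumps are bounded.

Fix $1/(1+\eta)<\gamma<1$ and a constant $\lambda\ge1$, to be chosen
below. Let $I$ be an arc of at most $\delta L$ sites. Cover the bound
pairs in $I$ by intervals, and assign the cost $a+a^\gamma+\lambda$ to an
interval whose ends are a distance $a\ge0$ apart. Let $Y_I$ be the
minimal total cost, and $N_I$ the number of intervals in an optimal
cover. These intervals are disjoint and end on bound pairs. We call the
gaps which separate them {\it cuts}. Note that
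$|\tau\cap I|\le Y_I\lesssim L$, and that $Y_I=0$ if $I$ contains no
bound pair.

Closing a pair raises $Y_I$ by at most $\lambda$, since the pair can be
covered separately. It does not change $Y_I$ if the pair is already
covered or lies outside $I$. The uncovered sites of $I$ belong to at
most $N_I+1$ gaps. For $n\ge\rho L/2$, the total closing rate inside a
gap $g$ is at most $e^{h_n}\sum_aK(a)K(g-a)/K(g)\lesssim1$. For such $n$,
therefore,
\begin{equation}
\sum_{y\notin\tau}\frac{\pi(\tau\cup y)}{\pi(\tau)+\pi(\tau\cup y)}\,
[Y_I(\tau\cup y)-Y_I(\tau)]^2\lesssim N_I+1 .
\label{eq:closing}
\end{equation}
For smaller $n$ the left-hand side is $\lesssim L$, and these
configurations are exponentially rare. It remains to show that optimal
covers have few intervals. We claim that, for large enough $\lambda$ and
each fixed $k\ge1$,
\begin{equation}
\big\langle(N_I+1)\,\one_{\{\text{at least $k$ big gaps}\}}\big\rangle
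\lesssim L^{-(c-2)(k-1)} .
\label{eq:N}
\end{equation}

The proof is a Peierls argument of the kind used for one-dimensional
long-range models~\cite{FS}. Take two intervals of an optimal cover, of
lengths $a$ and $a'$, and let $X\ge1$ be the total length of the cuts
between them. Replacing them and everything in between by one interval
cannot lower the cost. Since $a^\gamma$ is subadditive and
$X^\gamma\le X$, this gives
$2X\ge\lambda+a^\gamma+a'^\gamma-(a+a')^\gamma$, and hence
\begin{equation}
X\ge2\varphi(\min(a,a')),\qquad
\varphi(a)=\tfrac14\big[\lambda+(2-2^\gamma)a^\gamma\big].
\label{eq:pair}
\end{equation}
Suppose that $j$ intervals, of lengths $a_1,\dots,a_j$, precede a longest
one, and let $X_i$ be the cut which follows the $i$-th. Then
\begin{equation}
\prod_{i=1}^jX_i\ge\prod_{i=1}^j\varphi(a_i).
\label{eq:product}
\end{equation}
To see this, remove the shortest of the $j$ intervals, say of length
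$a$. If it is the first, remove also its cut, which is at least
$\varphi(a)$. Otherwise its two cuts $X,X'$ are both at least
$2\varphi(a)$, so that $XX'\ge\varphi(a)(X+X')$, and we replace them by
one cut $X+X'$. The remaining intervals still satisfy
Eq.~(\ref{eq:pair}), and Eq.~(\ref{eq:product}) follows by induction.

Now mark one of the big gaps and pass to $P$ by Eq.~(\ref{eq:equiv}).
There are at most $L^{k-1}$ choices for the labels of $k-1$ further big
gaps, and each choice has probability $\lesssim L^{(1-c)(k-1)}$. This
accounts for the right-hand side of Eq.~(\ref{eq:N}). Condition on $x$,
on $n$, and on the chosen gaps being big. Since $G\ge|I|$, the bound
pairs in $I$ form a single run in the list, which begins at a stopping
time. If the $i$-th interval contains $\nu_i$ gaps, then $a_i\ge\nu_i$,
and the numbers $\nu_1,\dots,\nu_j$ fix the labels of the cuts relative
to the beginning of the run. A big gap does not fit inside $I$, so the
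cuts are among the unconditioned gaps, which are independent with
distribution $K$. Apply Markov's inequality with the power $1+\eta$ to
Eq.~(\ref{eq:product}) and sum over the $\nu_i$. The conditional
probability that exactly $j$ intervals precede a longest one in some
optimal cover is at most
\[
\Big[\sum_gg^{1+\eta}K(g)\sum_{\nu\ge0}\varphi(\nu)^{-1-\eta}\Big]^j .
\]
The sum over $\nu$ converges because $\gamma(1+\eta)>1$, and it tends to
zero as $\lambda\to\infty$. We choose $\lambda$ so that the bracket is
at most $1/2$. The intervals after the longest one are treated by
reflection, and Eq.~(\ref{eq:N}) is proved.

To bound $t_{\rm rel}$ from below, take $\delta\le m_0/4$ so small that,
by Eq.~(\ref{eq:big}), a big gap is missing with probability
$\lesssim1/L$. Let $I$ have $\lfloor\delta L\rfloor$ sites.
Eq.~(\ref{eq:N}) with $k=1$ and the bound $N_I\le L$ give
$\langle N_I\rangle\lesssim1$, so $\cE(Y_I)\lesssim1$ by
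Eq.~(\ref{eq:closing}). By rotation invariance, $I$ lies inside the
macroscopic loop with probability $\gtrsim1$, and
$\langle Y_I\rangle\ge|I|\langle n\rangle/L\gtrsim L$. Thus
\[
\langle Y_I^2\rangle-\langle Y_I\rangle^2\ge\pi(Y_I=0)\,\langle Y_I\rangle^2\gtrsim L^2 ,
\]
which completes the proof of Eq.~(\ref{eq:main1}).

The same observable gives the formation time. Decreasing $\varepsilon$
if necessary, we may assume $m_0/k<\varepsilon<m_0/(k-1)$ for an integer
$k\ge2$. Choose $\varepsilon_1<m_0-(k-1)\varepsilon$, and then
$\delta<(\varepsilon-m_0/k)/6$ so small that Eq.~(\ref{eq:big}) holds
with $a=(c-2)(k-1)+1$. Outside the event in Eq.~(\ref{eq:big}), a ring
with $M<\varepsilon L$ has at least $k$ big gaps. Divide the ring into
arcs with between $\delta L/2$ and $\delta L$ sites. For each arc, call
a {\it window} the shortest run of consecutive arcs which begins with it
and has at least $(\varepsilon-3\delta)L$ sites. Let $Y_*$ be the
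minimum over windows of the sum of the $Y_I$ in the window, and set
\[
f=\min\Big\{1,\ \frac{\max(Y_*-\lambda,0)}{\varepsilon_2L}\Big\}
\]
with a small constant $\varepsilon_2>0$. If $Y_*>0$, every window
contains a bound pair, and so $M<\varepsilon L$. Closing a pair can
change $f$ only if $Y_*>0$ beforehand. Eqs.~(\ref{eq:big}),
(\ref{eq:closing}) and (\ref{eq:N}) therefore give
$\cE(f)\lesssim L^{-2-(c-2)(k-1)}$.

We also need a lower bound on $\langle f^2\rangle$. Under $P$, require
for each $i=1,\dots,k-1$ a gap whose label is within $\varepsilon_3L$ of
$i\rho L/k$ and whose length is within $\varepsilon_3L$ of $m_0L/k$.
Require also that $n/L$ be close to $\rho$, that the other $g_j$ be
$o(L)$, and that their partial sums follow the law of large numbers up
to $o(L)$. These further conditions have conditional probability tending
to one. There are $\asymp L^{k-1}$ choices of labels, which give disjoint
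events of probability $\asymp L^{(1-c)(k-1)}$ each. For a small constant
$\varepsilon_3$, the ring then consists of $k$ big gaps, one of them
marked and each shorter than $(m_0/k+\delta)L$. They are separated by
macroscopic stretches in which bound pairs have density $1/\bar g$. A
window has more than $(m_0/k+3\delta)L$ sites, so it contains
$\gtrsim L$ bound pairs, and $f=1$ if $\varepsilon_2$ is small enough.
Each such ring arises from at most $k$ marks, and Eq.~(\ref{eq:equiv})
gives $\langle f^2\rangle\gtrsim L^{-(c-2)(k-1)}$.

Since $f$ vanishes for $M\ge\varepsilon L$, the dynamics killed on
reaching $M\ge\varepsilon L$ has a smallest decay rate
$\Lambda\le\cE(f)/\langle f^2\rangle\lesssim L^{-2}$. Let $\Phi\ge0$ be a
corresponding eigenfunction, and start the ring at a maximum $\tau_0$ of
$\Phi$. The mean of $\Phi$ over the surviving trajectories, with killed
ones counted as zero, is $e^{-\Lambda t}\Phi(\tau_0)$ at time $t$. It is
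also at most $\Phi(\tau_0)$ times the survival probability. This proves
Eq.~(\ref{eq:main3}).

The derivation uses only the form (\ref{eq:pi}), the bounds
(\ref{eq:K}) and the condition $\rho\bar g<1$. It therefore applies to
any loop weight satisfying Eq.~(\ref{eq:K}). It also applies to a
molecule prepared with an LK offset $\sigma>-1$, for which $(L-n)^2$ in
Eq.~(\ref{eq:H}) becomes $(L-n+\sigma L)^2$. This multiplies $\rho$ by
$1+\sigma$ and leaves $\alpha$ unchanged. Metropolis rates change $\cE$
by at most a factor of two and lead to the same results.

In summary, we have shown that the macroscopic loop of the overtwist
model is dynamically accessible at every temperature above $T_c$. The
relaxation time is of order $L^2$, and the time to form the loop from
the least favorable initial state is of order at least $L^2$ and at most
$L^2\log^2L$. The loop exponent enters $T_c$ and $m_0$, but not the
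dynamical exponent. The latter agrees with the $t^{1/2}$ growth observed
in Ref.~\cite{FMM}, although its origin here is different. In
Eq.~(\ref{eq:H}) the twist spreads instantly over the duplex, and the
slow process is the diffusion of the loops themselves. We have not
determined whether the logarithms in Eq.~(\ref{eq:main2}) are needed,
nor how the constants behave as $T\to T_c$. For a quench from the fully
bound duplex, the upper bound (\ref{eq:main2}) applies, but we have not
proved a matching lower bound for this particular initial state. These
questions, and the effect of a finite mobility of twist, remain open.

\end{document}
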